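\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the equal distribution of conjugacy classes in a cyclic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $H$ is a normal subgroup of a finite group $G$, with cyclic quotient, and that $H\le K\le G$. Britnell and Wildon proved that every coset of $H$ in $K$ contains the same number of conjugacy classes $g^G$ for which $HC_G(g)=K$. We give a short, self-contained proof of this theorem. It consists of one count of commuting pairs, the substitution $(a,b)\mapsto(ab^m,b)$, and an induction on $|G:K|$.
\end{abstract}

\section{Introduction}

Suppose that $H$ is a normal subgroup of a finite group $G$, with cyclic quotient. Each conjugacy class $g^G$ then lies in a single coset of $H$. Britnell and Wildon \cite{BW} attach to this class the subgroup $HC_G(g)$, which they call its centralizing subgroup. They prove that the classes with a given centralizing subgroup $K$ are shared equally among the cosets of $H$ in $K$. This is Theorem~\ref{main} below, and our purpose is to prove it in a few lines.

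The argument in \cite{BW} sets up a system of linear equations, one for each pair of nested subgroups of $G/H$. The system is solved by reducing to the case where $|G:H|$ is a prime power, through a tensor factorization, and then finding the dimensions of all the eigenspaces of a certain matrix. We know of no other proof of the theorem in full.

The case $K=G$, which concerns the classes that do not split under $H$, has been treated several times. Britnell and Wildon prove it by double counting in \cite[\S2]{BWHall}, where they point out that it is a special case of a result of Isaacs \cite[Proposition~9.4]{Isaacs}. Fulman and Guralnick give a version for $\pi$-elements in \cite[Lemma~2.2]{FG}. A character-theoretic formula for the total number of classes in a coset is given by T.~and V.~Dokchitser in~\cite{DD}.

Our proof counts the commuting pairs in $Hx\times Hy$, where $Hy$ generates $K/H$ and $x\in K$. An explicit bijection shows that their number does not depend on $x$. On the other hand, Lemma~\ref{count} expresses this number as a weighted count of the classes in $Hx$ whose centralizing subgroup \emph{contains} $K$. By induction, the subgroups strictly larger than $K$ contribute equally for every $x\in K$, and hence so does $K$.

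The idea of counting commuting pairs across two cosets is taken from \cite[Lemma~2]{BW} and \cite[\S2]{BWHall}. The bijection is also familiar: it comes from the standard action of $\mathrm{SL}_2(\mathbb{Z})$ on commuting pairs, for which see for example \cite[\S3.2]{FF}. The equality that it yields amounts to the known case of the theorem, applied to $K$ in place of $G$. The contribution of this note is to combine these ingredients with the induction, which removes the need for linear algebra and for any arithmetic of $|G:H|$. None of the results cited above is assumed.

Throughout, the letter $L$ denotes a subgroup of $G$ containing $H$, and all conjugacy classes are classes of $G$.

\section{The main theorem and a counting lemma}

We fix a finite group $G$ and a normal subgroup $H$ with $G/H$ cyclic. Since $G/H$ is abelian, each coset of $H$ is a union of conjugacy classes, and each subgroup containing $H$ is normal in $G$. In particular $HC_G(g)$ is unchanged when $g$ is replaced by a conjugate, so the following definition makes sense.

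\begin{definition}
The \emph{centralizing subgroup} of the class $g^G$ is $HC_G(g)$. For $x\in G$, we write $N_L(x)$ for the number of classes in $Hx$ whose centralizing subgroup is $L$.
\end{definition}

In this notation the theorem of Britnell and Wildon reads as follows.

\begin{theorem}[{\cite[Theorem~1]{BW}}]\label{main}
If $H\le K\le G$, then $N_K(x)=N_K(1)$ for every $x\in K$.
\end{theorem}

We shall compare the two sides by means of a second quantity.

\begin{definition}
For $x,y\in G$, we write $P(x,y)$ for the number of pairs $(a,b)\in Hx\times Hy$ such that $ab=ba$.
\end{definition}

\begin{lemma}\label{count}
For all $x,y\in G$,
\[
P(x,y)=|G|\sum_{L\ni y}\frac{N_L(x)}{|L:H|}.
\]
\end{lemma}

\begin{proof}
Let $X$ be a class in $Hx$, with centralizing subgroup $L$, and let $a\in X$. The natural homomorphism $C_G(a)\to G/H$ has image $L/H$, and its fibre over $Hy$ consists of the elements $b\in Hy$ that commute with $a$. There are therefore $|C_G(a)|/|L:H|$ such elements if $y\in L$, and none otherwise. Since $|X|\,|C_G(a)|=|G|$, the number of commuting pairs in $X\times Hy$ is $|G|/|L:H|$ if $y\in L$, and $0$ otherwise. Summing over the classes $X$ in $Hx$ gives the formula.
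\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $|G:K|$, and so assume the theorem for every subgroup that properly contains $K$. (This assumption is vacuous when $K=G$.)

Let $x\in K$. Choose a generator $Hy$ of the cyclic group $K/H$, and an integer $m$ such that $Hx=Hy^m$. The map
\[
H\times Hy\longrightarrow Hx\times Hy,\qquad (a,b)\longmapsto(ab^m,b)
\]
is a bijection, with inverse $(a,b)\mapsto(ab^{-m},b)$. Since $ab^m$ commutes with $b$ if and only if $a$ does, it follows that $P(x,y)=P(1,y)$. A subgroup $L$ containing $H$ contains $y$ if and only if it contains $K$, so Lemma~\ref{count} turns this equality into
\begin{equation}\label{key}
\sum_{L\ge K}\frac{N_L(x)-N_L(1)}{|L:H|}=0.
\end{equation}
If $L$ properly contains $K$ then $x\in L$, and so $N_L(x)=N_L(1)$ by the inductive hypothesis. Only the term $L=K$ remains in (\ref{key}), and therefore $N_K(x)=N_K(1)$.
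\end{proof}

\begin{remark}
An observation of Peter Neumann, recorded in \cite[\S1]{BW}, shows that the theorem does not extend to arbitrary abelian quotients. The proof above shows which part does extend. Lemma~\ref{count} requires only that $G/H$ be abelian, and (\ref{key}) then holds whenever $K/H$ is cyclic and $x\in K$. It is the induction that fails, because the larger groups $L/H$ need not be cyclic. For instance, let $G$ be the quaternion group of order $8$, with $H=\{\pm1\}$ and $K=\langle i\rangle$. Then $N_K(i)-N_K(1)=1$ and $N_G(i)-N_G(1)=-2$. Neither term of (\ref{key}) vanishes, but their sum is $\frac12-\frac24=0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BW}
J.~R. Britnell and M.~Wildon, `On the distribution of conjugacy classes between the cosets of a finite group in a cyclic extension', \emph{Bull. London Math. Soc.} 40 (2008) 897--906. Numbering refers to arXiv:0709.0064.

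\bibitem{BWHall}
J.~R. Britnell and M.~Wildon, `Commuting conjugacy classes: an application of Hall's Marriage Theorem to group theory', arXiv:0708.3872.

\bibitem{DD}
T.~Dokchitser and V.~Dokchitser, `Character formula for conjugacy classes in a coset', arXiv:2105.07247.

\bibitem{FF}
J.~Fjelstad and J.~Fuchs, `Mapping class group representations from Drinfeld doubles of finite groups', arXiv:1506.03263.

\bibitem{FG}
J.~Fulman and R.~Guralnick, `Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements', arXiv:0902.2238.

\bibitem{Isaacs}
I.~M. Isaacs, `Characters of $\pi$-separable groups', \emph{J. Algebra} 86 (1984) 98--128.

\end{thebibliography}

\end{document}
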